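# THE GRAY FILTRATION ON PHANTOM MAPS BETWEEN COUNTABLE COMPLEXES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghienne proved that the Gray filtration on phantom maps between nilpotent spaces of finite type can stabilize only at the trivial set. We prove this for any two countable complexes, and for both notions of phantom map. Examples show that countability can be dropped neither for the domain nor for the target. The underlying result, on towers of Polish groups, also applies to SNT-sets.

We then characterize the simply connected spaces $Y$ of finite type which receive no essential phantom map of infinite Gray index, first from countable domains and then from arbitrary ones. The two answers differ: every simply connected finite complex has the first property, whereas $\Sigma^3\mathbb CP^2$ lacks the second.

## 1. Introduction

This paper determines how far the finiteness hypotheses in the theory of the Gray filtration can be relaxed.

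Spaces are pointed, connected and of CW type. Infinite products and completions are replaced by CW-approximations. A space is *countable* if it has the homotopy type of a countable CW-complex or, equivalently, if its homotopy groups are countable. We write $Y^{(n)}$ for the Postnikov section, $Y\langle n\rangle$ for the $n$-connected cover, $Y_{(0)}$ for the rationalization and $\widehat Y$ for the profinite completion.

A map $X\to Y$ is *$\mathcal F$-phantom*, respectively *$\mathcal FD$-phantom*, if it becomes inessential after composition with every map into $X$ from a finite, respectively finite dimensional, complex. Following Ghienne [5], we write $\mathrm{Ph}_{\mathcal F}(X,Y)$ and $\mathrm{Ph}_{\mathcal FD}(X,Y)$ for the corresponding subsets of $[X,Y]$. The subscript is omitted when $X$ has finite type, since the two sets then coincide. For either notion, the *Gray filtration* is
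$$\mathrm{Ph}^k(X,Y):=\mathrm{Im}\big(\mathrm{Ph}(X,Y\langle k\rangle)\to \mathrm{Ph}(X,Y)\big),\qquad \mathrm{Ph}^\infty(X,Y):=\bigcap_k\mathrm{Ph}^k(X,Y).$$
Elements of $\mathrm{Ph}^\infty$ are said to have *infinite Gray index*.

Sections 2 and 3 contain the statements, and Sections 4 to 6 the proofs.

## 2. The Gray filtration beyond finite type

Our starting point is the following result. Its case $k=0$ is due to Hà and Strom [7].

**Theorem 2.1.** [5, Theorem 2.4, Point 1)] *Let $X$ and $Y$ be nilpotent of finite type. If $\mathrm{Ph}^k(X,Y)=\mathrm{Ph}^\infty(X,Y)$, then $\mathrm{Ph}^k(X,Y)=\{*\}$.*

The proof in [5] is a counting argument. It extends to $\mathcal FD$-phantom maps when the groups $[X,\Omega Y^{(n)}]$ are countable, but these groups are often uncountable even when $X$ and $Y$ are countable. Our first result needs neither nilpotency nor finite generation.

**Theorem 2.2.** *Let $X$ and $Y$ be countable, and $k\ge0$.*

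*1) If $\mathrm{Ph}^k_{\mathcal F}(X,Y)=\mathrm{Ph}^\infty_{\mathcal F}(X,Y)$, then $\mathrm{Ph}^k_{\mathcal F}(X,Y)=\{*\}$.*

*2) If $\mathrm{Ph}^k_{\mathcal FD}(X,Y)=\mathrm{Ph}^\infty_{\mathcal FD}(X,Y)$, then $\mathrm{Ph}^k_{\mathcal FD}(X,Y)=\{*\}$.*

The other two points of [5, Theorem 2.4] allow an arbitrary domain, and one might hope for the same here. This is false.

**Theorem 2.3.**

*1) There exist a simply connected infinite loop space $Y$ of finite type and a complex $X$ with $2^{\aleph_0}$ cells such that, for both notions of phantom map, $\mathrm{Ph}^4(X,Y)=\mathrm{Ph}^\infty(X,Y)\ne\{*\}$.*

*2) There exists a simply connected space $Y$ such that $\mathrm{Ph}(\mathbb RP^\infty,Y)=\mathrm{Ph}^\infty(\mathbb RP^\infty,Y)\neq\{*\}$.*

We turn to the set $\mathrm{Ph}^\infty$ itself. The conjecture that it is trivial for spaces of finite type, which arose from [7] and [14], was disproved by Iriye [10]. In the same paper he proved it when $X$ has finite type and $Y$ is a simply connected finite complex. For arbitrary domains there is the criterion below, in which $P^nY$ is the homotopy pullback of $Y^{(n)}\to\widehat Y^{(n)}\leftarrow\widehat Y$.

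**Theorem 2.4.** [5, Theorem 2.9] *Let $Y$ be nilpotent of finite type. Then $\mathrm{Ph}^\infty_{\mathcal F}(X,Y)=\{*\}$ for all $X$ if and only if $\Omega Y$ is a retract of $\prod_{n\ge1}\Omega P^nY$.*

Ghienne remarks that this condition is hard to test. He verifies it when $\Omega Y$ is a product of rationally elliptic spaces, for instance when $Y$ is a finite wedge of simply connected spheres. We replace it with a condition on self-maps, and we also solve the problem for countable domains. By [5, Lemma 5.1], there is no loss in taking $Y$ simply connected.

**Definition 2.5.** *A map $e:\Omega Y\to\Omega Y$ is* truncating *if the image of $e^*$ lies in a finitely generated subalgebra of $H^*(\Omega Y;\mathbb Q)$. We write $\mathcal T_k(Y)$ for the set of endomorphisms of $\pi_{\le k}(\Omega Y)\otimes\mathbb Q$ induced by truncating maps.*

**Theorem 2.6.** *Let $Y$ be simply connected of finite type.*

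*1) $\mathrm{Ph}^\infty_{\mathcal F}(X,Y)=\{*\}$ for every countable $X$ if and only if each $\mathcal T_k(Y)$ contains an isomorphism.*

*2) $\mathrm{Ph}^\infty_{\mathcal F}(X,Y)=\{*\}$ for every $X$ if and only if each $\mathcal T_k(Y)$ contains the identity.*

**Corollary 2.7.**

*1) If $Y$ is a simply connected finite complex, then $\mathrm{Ph}^\infty_{\mathcal F}(X,Y)=\{*\}$ for every countable $X$.*

*2) There is a space $X$ with $\mathrm{Ph}^\infty_{\mathcal F}(X,\Sigma^3\mathbb CP^2)\ne\{*\}$.*

*3) There is a countable space $X$ with $\mathrm{Ph}^\infty_{\mathcal F}(X,BSU)\neq\{*\}$.*

Thus Iriye's theorem extends to countable domains, but not to all domains, even for a target with two cells.

**Remark 2.8.** Under the continuum hypothesis, Point 1) of Theorem 2.3 shows that Theorem 2.2 already fails for domains with $\aleph_1$ cells. We do not know whether such an example exists in ZFC, nor whether there is one with $k=0$ and a target of finite type. The condition in Point 1) of Theorem 2.6 is sufficient for domains of finite type, but we give no necessary condition for those domains alone.

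## 3. The filtration on SNT($X$) for countable $X$

Let $\mathrm{SNT}(X)$ be the set of homotopy types having the same $n$-type as $X$ for all $n$. Wilkerson [17] identified it with $\varprojlim^1\mathrm{Aut}(X^{(n)})$. Ghienne defines $\mathrm{SNT}^k(X)$ by the algebraic Gray filtration on this set, which we recall in Section 4. He proves the following statement for nilpotent spaces of finite type over a subring of $\mathbb Q$ [5, Theorem 3.3].

**Theorem 3.1.** *Let $X$ be any countable space. If $\mathrm{SNT}^k(X)=\mathrm{SNT}^\infty(X)$, then $\mathrm{SNT}^k(X)=\{X\}$.*

## 4. The algebraic approach: towers of Polish groups

Let $\{G_n\}_{n\ge1}$ be a tower of groups, with structure maps $\pi$. The set $L=\varprojlim^1G_n$ is the orbit set of the action of the group $\prod G_n$ on the set $\prod G_n$ given by
$$(g\cdot x)_n=g_n\,x_n\,\pi(g_{n+1})^{-1}.$$

By a *filtration* of the tower we mean a decreasing sequence of subtowers $\{N^m_n\}_n$, $m\ge0$, of normal subgroups such that, for each $n$, $N^m_n=1$ for $m$ large. We denote $\prod_nN^m_n$ by $N^m$ when it is viewed in the acting group, and by $Z^m$ when it is viewed in the set acted upon. Let $L^m$ be the set of orbits meeting $Z^m$, that is, the image of $\varprojlim^1_nN^m_n$. Put $L^\infty=\bigcap_m L^m$.

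The *algebraic Gray filtration* is the case where $N^m_n=\mathrm{Ker}(G_n\to G_m)$ for $n\geq m$ and $N^m_n=1$ for $n<m$, with $G_0=1$.

The action descends to the quotient tower $\{G_n/N^m_n\}_n$. Hence
$$S^m:=\{g\mid g\cdot1\in Z^m\}$$
is a subgroup and, for $x\in Z^m$, we have $g\cdot x\in Z^m$ if and only if $g\in S^m$.

The next theorem extends [5, Theorem 2.15], which treats the algebraic Gray filtration of countable groups. The view of $\varprojlim^1$ as the orbit set of a Polish action is developed in [1]. The last step of our proof is the standard argument behind Effros' theorem [3]; compare [11].

**Theorem 4.1.** *Let $\{G_n\}$ be a tower of Polish groups and continuous homomorphisms, with a filtration by closed subgroups. If $L^k=L^\infty$, then $L^k=\{*\}$.*

*Proof.* The Polish group $S:=S^k$ acts continuously on the Polish space $Z:=Z^k$, with orbit set $L^k$. The hypothesis says that $S\cdot Z^m=Z$ for all $m\ge k$. The $N^m$, $m\geq k$, are normal subgroups of $S$, and every neighbourhood of $1$ contains one of them.

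*Step 1. Every $N^m$-orbit in $Z^m$ is dense in $Z^m$.* Given $x,y\in Z^m$ and $n$, put $g_i=1$ for $i>n$. For $i\le n$, put $g_i=y_i\pi(g_{i+1})x_i^{-1}$, by descending induction. Then $g\in N^m$, and $g\cdot x$ agrees with $y$ in the first $n$ coordinates. In particular every $S$-orbit is dense in $Z$.

*Step 2. For $x\in Z$ and every neighbourhood $V$ of $1$ in $S$, the set $\overline{V\cdot x}$ is a neighbourhood of $x$.* Choose a symmetric open neighbourhood $U$ of $1$ with $U^4\subseteq V$. Then choose $m\geq k$ with $N^m\subseteq U$, and $g\in S$ with $g\cdot x\in Z^m$. By normality and Step 1,
$$C:=\overline{N^m\cdot x}=g^{-1}\cdot Z^m,$$
so that $S\cdot C=Z$. Countably many left translates of $U$ cover $S$. By Baire's theorem, $\overline{U\cdot C}$ has an interior point, and hence so does the larger set $\overline{U^2\cdot x}$. The interior of the latter contains a point $u\cdot x$ with $u\in U^2$. Translating by $u^{-1}$ proves the claim.

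*Step 3. There is only one orbit.* Fix $x,y\in Z$, and complete metrics on $S$ and $Z$. We construct $g_i,h_i\in S$ and neighbourhoods $V_i,W_i$ of $1$ such that:

- $V_ig_i$, $W_ih_i$, $V_ig_i\cdot x$ and $W_ih_i\cdot y$ have diameter less than $2^{-i}$;
- $g_{i+1}\in V_ig_i$ and $h_{i+1}\in W_ih_i$;
- $h_i\cdot y\in\mathrm{Int}\,\overline{V_ig_i\cdot x}$ and $g_{i+1}\cdot x\in\mathrm{Int}\,\overline{W_ih_i\cdot y}$.

Take $g_0=1$ and $V_0$ small, and obtain $h_0$ from Steps 1 and 2. Given $g_i,V_i,h_i$, choose $W_i$ small. By Step 2, $\mathrm{Int}\,\overline{W_ih_i\cdot y}$ is a neighbourhood of $h_i\cdot y$. It therefore meets $V_ig_i\cdot x$, which gives $g_{i+1}$. The symmetric argument gives $V_{i+1}$ and $h_{i+1}$.

The sequences $g_i$ and $h_i$ converge to elements $g$ and $h$ with $g\cdot x=h\cdot y$. ∎

Groups of homotopy classes need not be Polish, so we shall use the following consequence.

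**Corollary 4.2.** *Let $1\to J_n\to\widetilde G_n\to G_n\to1$ be an exact sequence of towers. Suppose that $\{\widetilde G_n\}$ is a tower of Polish groups and continuous homomorphisms, and that each $J_{n+1}\to J_n$ is onto. If the algebraic Gray filtration on $\varprojlim^1G_n$ satisfies $L^k=L^\infty$, then $L^k=\{*\}$.*

*Proof.* Use tildes for the algebraic Gray filtration of $\{\widetilde G_n\}$. The map $\widetilde L\to L$ is onto. By Theorem 4.1 it suffices to show that $\widetilde L^m$ is the full preimage of $L^m$.

Since $J_n\to J_m$ is onto, so is $\widetilde N^m_n\to N^m_n$. A class in the preimage of $L^m$ thus has a representative $x$ with $x_n\in J_n\widetilde N^m_n$ for all $n$. Modulo $\widetilde N^m$, this representative lies in a tower of surjections, whose $\varprojlim^1$ is trivial. Hence $x$ can be moved into $\widetilde Z^m$. ∎

*Proof of Theorem 2.2.* Point 1). Write $X$ as an increasing union of finite connected complexes $K_n$, and set
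$$G_n=[K_n,\Omega Y],\qquad N^m_n=\mathrm{Ker}\big(G_n\to[K_n,\Omega(Y^{(m)})]\big).\tag{4.1}$$
These groups are countable, and $N^m_n=1$ for $m>\dim K_n$. There is a bijection $\mathrm{Ph}_{\mathcal F}(X,Y)\cong\varprojlim^1G_n$, natural in $Y$ [2, IX.3]. As $[K_n,\Omega(Y\langle m\rangle)]$ maps onto $N^m_n$, this bijection identifies $\mathrm{Ph}^m_{\mathcal F}(X,Y)$ with $L^m$. Now apply Theorem 4.1 with the discrete topology.

Point 2). The Gray filtration on $\mathrm{Ph}_{\mathcal FD}(X,Y)$ is the algebraic Gray filtration on $\varprojlim^1[X,\Omega(Y^{(n)})]$; see [7] or [5, Theorem 2.12]. Model $X$ by a countable simplicial set, and $\Omega Y$ by a countable simplicial group. The Moore–Postnikov quotients of this group are countable simplicial groups $\Gamma(n)$ modelling $\Omega(Y^{(n)})$. The maps $\Gamma(n+1)\to\Gamma(n)$ are Kan fibrations.

Let $\widetilde G_n$ be the group of pointed simplicial maps $X\to\Gamma(n)$. It is closed in a countable product of countable discrete groups, hence Polish. The subgroups $J_n$ of inessential maps form a tower of surjections, by the covering homotopy property. So Corollary 4.2 applies. ∎

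*Proof of Theorem 3.1.* As in [17], model $X$ by a minimal Kan complex, which is countable. Its Moore–Postnikov sections $X^{(n)}$ are minimal, so their self-equivalences are simplicial automorphisms [12]. Let $\widetilde G_n$ be the group of these automorphisms. It is closed in the permutation group of a countable set, hence Polish, and $\widetilde G_{n+1}\to\widetilde G_n$ is continuous.

The kernel $J_n$ of the surjection $\widetilde G_n\to\mathrm{Aut}(X^{(n)})$ consists of the automorphisms homotopic to the identity. Such a homotopy is covered by a homotopy of $X^{(n+1)}$ starting at the identity, and the end of the latter is an automorphism by minimality. Hence $J_{n+1}\to J_n$ is onto, and Corollary 4.2 applies. ∎

We shall also need to know when $L^\infty$ is trivial. Let $E_{i,m}$ be the image of $S^m$ in $G_i$, and $E_i$ the image of $\varprojlim G_n$ in $G_i$. For spaces of finite type, the next result is close to Hà's $\varprojlim^1$ description of $\mathrm{Ph}^\infty$ [6]. The count of cosets follows McGibbon and Møller [13].

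**Proposition 4.3.** *For a filtered tower of countable groups, $L^\infty=\{*\}$ if and only if, for each $i$, the decreasing sequence $(E_{i,m})_m$ is eventually constant. In that case its eventual value is $E_i$.*

*Proof.* Suppose that these sequences stabilize, and let $x$ represent an element of $L^\infty$. The sets $T_{i,m}=\{g_i\mid g\cdot x\in Z^m\}$ are cosets of $E_{i,m}$ and decrease with $m$. They therefore stabilize at a non-empty set $T_i$.

When $N^m_i=1$, the condition $g\cdot x\in Z^m$ forces $g_i=\pi(g_{i+1})x_i^{-1}$. So $t\mapsto\pi(t)x_i^{-1}$ maps $T_{i+1}$ onto $T_i$. Consequently every element of $T_i$ is the $i$-th coordinate of a solution of $g\cdot x=1$. This shows that $L^\infty=\{*\}$, and the case $x=1$ gives the last assertion.

Conversely, choose any elements $h^m\in S^m$, and put $g^m=h^1\cdots h^m$. Then $g^{m+1}\cdot1\equiv g^m\cdot1$ modulo $N^{m+1}$. These points therefore converge coordinatewise to some $x$, and $(g^m)^{-1}\cdot x\in Z^{m+1}$ for all $m$. Thus $x$ represents an element of $L^\infty$.

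If $x=g\cdot1$, then $g_i\in g^m_iE_{i,m+1}$ for all $m$. If $(E_{i,m})_m$ does not stabilize, the choices of the $h^m$ yield uncountably many such sequences of cosets. Each element of the countable group $G_i$ lies in at most one of them, so some $x$ is non-trivial. ∎

## 5. Two uncountable examples

We use the slenderness of $\mathbb Z$, due to Specker and Łoś [4, §94]. It says that a homomorphism from a countable product $\prod_j C_j$ of abelian groups to $\mathbb Z$ vanishes on $\prod_{j>N}C_j$ for some $N$.

We first construct the target for Point 1) of Theorem 2.3. Let $p\ge5$ be prime and $q=2p-2$. For $1\le t<p$ there is an element $\alpha_t\in\pi_{tq+2}(S^3)$ of order $p$, whose stable class generates the $p$-component $\mathbb Z/p$ of the stem $tq-1$. The stems $q$ and $q+1$ have no $p$-torsion, and neither do the stems below $q-1$ [16, Chapter XIII].

For $3\le b<p$, put $d=b(q+1)-1$ and $M_{b,p}=S^d\cup_pe^{d+1}$. Let $\bar\alpha:M_{b,p}\to S^b$ extend $\alpha_b$. Let $\alpha':M_{b,p}\to S^{b+1}$ be the pinch map followed by $\alpha_b$. Stably, both maps have order exactly $p$. Define $A$ by the cofibration
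$$\bigvee_{3\le b<p}M_{b,p}\xrightarrow{\ \bar\alpha-\alpha'\ }\bigvee_{b\ge3}S^b\longrightarrow A,$$
and let $\iota_b:S^b\to A$ be the inclusion.

The complex $A$ has finite type and is rationally a wedge of these spheres. The fundamental class of $S^b$ extends to $A$, so $\pi_b^s(A)$ is the direct sum of $\mathbb Z\iota_b$ and a finite group. For $p>b$ this group has no $p$-torsion, since the first $p$-torsion of $\pi^s_*(A)$ lies in degree at least $2p$.

**Lemma 5.1.** *The stable map $\iota_b\bar\alpha=\iota_{b+1}\alpha':M_{b,p}\to A$ has order exactly $p$.*

*Proof.* If it were trivial, $\bar\alpha$ would lift stably to $\bigvee M_{c,p}$, with components $g_c:M_{b,p}\to M_{c,p}$. Projecting to $S^b$ and to $S^{b+1}$ gives
$$\bar\alpha=\bar\alpha g_b-\alpha'g_{b-1},\qquad 0=\bar\alpha g_{b+1}-\alpha'g_b,$$
where terms with an undefined index are omitted.

We have $g_{b+1}=0$ by connectivity. The map $\alpha'g_{b-1}$ factors through a map $M_{b,p}\to S^{(b-1)(q+1)}$, which is trivial because it involves only the stems $q$ and $q+1$. Finally, $g_b$ is a multiple of the identity, as $p$ is odd. The first equation makes this multiple $1$ modulo $p$, and the second makes it $0$. ∎

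*Proof of Point 1) of Theorem 2.3.* Take $Y=\Omega^\infty\Sigma^\infty\Sigma A$.

*The domain.* For $j\geq4$, let $C_j$ be free abelian on symbols $w_{j,p,3}$, one for each prime $p>j$, and put $B_3=\prod_{j\geq4}C_j$. For $b\ge4$, let $B_b$ be free abelian on a symbol $z_b$ and on symbols $w_{j,p,b}$ with $b<j<p$. Put $w_{j,p,j}:=z_j$ and $B=\bigoplus_b B_b$.

Let $W$ be the wedge of the Moore spaces $M(B_b,b)$, and regard the elements of $B_b$ as maps $S^b\to W$. For each $3\le b<j<p$, attach to $W$ a cone on $M_{b,p}$ along
$$w_{j,p,b}\circ\bar\alpha-w_{j,p,b+1}\circ\alpha'.$$
The result is $X$. The inclusion $W\subset X$ is a rational homology equivalence.

*The phantom maps.* Let $Y_\rho$ be the fibre of $Y\to\widehat Y$. It is the product of the spaces $K(\widehat{\mathbb Z}/\mathbb Z,b)$, $b\geq3$. By Sullivan's theorem [15], the $\mathcal F$-phantom maps are those which lift to $Y_\rho$. Likewise, $\mathrm{Ph}^k_{\mathcal F}$ consists of the maps which lift to $(Y\langle k\rangle)_\rho$; see [5, Section 5]. Hence $\mathrm{Ph}_{\mathcal F}(X,Y)$ is the cokernel of
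$$[X,\Omega\widehat Y]\longrightarrow[X,Y_\rho]=\mathrm{Hom}(B,\widehat{\mathbb Z}/\mathbb Z),$$
and $\mathrm{Ph}^k_{\mathcal F}(X,Y)$ consists of the classes of homomorphisms vanishing on $B_b$ for all $b<k$.

A map $W\to\Omega\widehat Y$ induces homomorphisms $B_b\to\pi^s_b(A)\otimes\widehat{\mathbb Z}$. Their $\iota_b$-components form a homomorphism $\varphi:B\to\widehat{\mathbb Z}$, and every $\varphi$ arises in this way. The torsion components do not affect the attaching map indexed by $b<j<p$, because their orders are prime to $p$. By Lemma 5.1, the map therefore extends over $X$ if and only if
$$\varphi(w_{j,p,b})\equiv\varphi(w_{j,p,b+1})\pmod p\qquad(3\le b<j<p).\tag{5.1}$$
So $\xi:B\to\widehat{\mathbb Z}/\mathbb Z$ represents the trivial map exactly when it is the reduction of some $\varphi$ satisfying (5.1).

*The filtration stabilizes.* Let $\xi$ vanish on $B_3$, and let $m>4$. Define $\varphi$ as follows.

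- For $j<m$, let $\varphi(z_j)$ be a lift of $\xi(z_j)$, and choose integers $r_{j,p}\equiv\varphi(z_j)\pmod p$.
- For $j\geq m$, put $\varphi(z_j)=0$ and $r_{j,p}=0$.
- On $B_3$, let $\varphi$ be the projection to $\bigoplus_{j<m}C_j$ followed by $w_{j,p,3}\mapsto r_{j,p}$.
- For $3<b<j$, let $\varphi(w_{j,p,b})$ be a lift of $\xi(w_{j,p,b})$ congruent to $r_{j,p}$ modulo $p$.

Then (5.1) holds, and $\varphi$ reduces to $\xi$ on $B_b$ for $b<m$. Thus $\mathrm{Ph}^4_{\mathcal F}(X,Y)=\mathrm{Ph}^m_{\mathcal F}(X,Y)$.

*It is not trivial.* Choose $\theta\in\widehat{\mathbb Z}$ whose $p$-adic component is $1/2$ for every odd $p$. Let $\xi$ send each $z_j$ to the class of $\theta$, and vanish on $B_3$ and on the other generators.

Suppose that $\xi$ is the reduction of some $\varphi$ satisfying (5.1). Then $\varphi(B_3)\subseteq\mathbb Z$, so $\varphi(C_j)=0$ for some $j$, by slenderness. Write $\varphi(z_j)=\theta+n$ with $n\in\mathbb Z$. By (5.1), every prime $p>j$ divides $2n+1$, which is absurd.

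*The two notions agree.* It remains to see that, for $k\ge4$, every map $\xi:X\to(Y\langle k\rangle)_\rho$ gives an $\mathcal FD$-phantom map into $Y\langle k\rangle$. Each skeleton of $X$ lies in the union $X'$ of $W$ and the cones with $p\le N$, for some $N$.

The group $\bigoplus_{b\geq k}B_b$ is free and $N!\,\widehat{\mathbb Z}+\mathbb Z=\widehat{\mathbb Z}$. So $\xi$ lifts on this group to a homomorphism with values in $N!\,\widehat{\mathbb Z}$. The corresponding map from $W$ to the completion of $\Omega(Y\langle k\rangle)$ extends over $X'$, because each $M_{b,p}$ is stably annihilated by $p$. Hence $X'\to Y\langle k\rangle$ is inessential. ∎

*Proof of Point 2) of Theorem 2.3.* We first construct a tower. Let $V=\prod_{j\ge1}\mathbb F_2$ and $D=\bigoplus_{j\geq1}\mathbb F_2\subset V$. Let $V_n\subseteq V$ and $D_n\subseteq D$ consist of the sequences whose first $n$ coordinates vanish. Choose a non-zero linear form $\lambda$ on $V$ vanishing on $D$; it is then non-zero on every $V_n$. Put
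$$G_n=\{(d;v_1,\dots,v_n)\in D\times(V_n)^n\mid\lambda(v_j)=d_j\text{ for }j\le n\},$$
with structure maps forgetting the last $v_j$.

For $n\geq m$, the image of $G_n$ in $G_m$ is $(V_n)^m\times D_m$. As $n$ varies, these images form the product of a compact tower and a constant one, so their $\varprojlim^1$ vanishes. Thus $L=L^\infty$ for the algebraic Gray filtration.

On the other hand, there is an exact sequence of towers
$$0\to D_n\to G_n\to(V_n)^n\to0,$$
and $\varprojlim_n(V_n)^n=0$. Hence $L$ contains $\varprojlim^1D_n=V/D\ne0$.

We now realize this tower. For any tower $G$ of $\mathbb F_2$-vector spaces, let $Y(G)$ be the fibre of the map
$$\prod_nK(G_n,2^n+1)\longrightarrow\prod_nK(G_n,2^{n+1}+1)$$
with components $Sq^{2^n}\iota_n-\pi_*\iota_{n+1}$. Looping this map and applying $[\mathbb RP^\infty,-]$ gives the endomorphism $g\mapsto(g_n-\pi g_{n+1})_n$ of $\prod G_n$. So $\varprojlim^1G_n$ is the kernel of
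$$[\mathbb RP^\infty,Y(G)]\to\prod_nH^{2^n+1}(\mathbb RP^\infty;G_n).$$

Every phantom map lies in this kernel. Conversely, every element of the kernel is phantom, since any finite number of the equations $g_n-\pi g_{n+1}=x_n$ can be solved. Thus $\mathrm{Ph}(\mathbb RP^\infty,Y(G))=L$.

By naturality, each element of $L^m$ is the image of a phantom map into the space associated with the subtower $\{N^m_n\}_n$. That space is $m$-connected. Hence $L^m\subseteq\mathrm{Ph}^m(\mathbb RP^\infty,Y(G))$, and the result follows. ∎

## 6. Truncating maps and infinite Gray index

In this section $Y$ is simply connected of finite type, and $\Lambda$ is a CW-model of $\Omega Y$ with finite skeleta. Maps into $\Lambda$ are multiplied pointwise, and $\mu_s$ is the $s$-th power map. For a finite connected complex $K$, the group $[K,\Lambda]$ is finitely generated nilpotent, and the kernel of $[K,\Lambda]\to[K,\Lambda_{(0)}]$ is its finite torsion subgroup [8]. The same holds for $[\Lambda,\Lambda^{(k)}]$.

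The space $\Lambda_{(0)}$ is a product of Eilenberg–MacLane spaces. Therefore $e$ is truncating if and only if, for some $n$, the composite $\Lambda\xrightarrow{e}\Lambda\to\Lambda_{(0)}$ factors through $\Lambda^{(n)}$. We then call $e$ *$n$-truncating*. It follows that the truncating maps form a subgroup of $[\Lambda,\Lambda]$, stable under composition with any self-map on either side.

**Lemma 6.1.** *If $\mathcal T_k(Y)$ contains an isomorphism, then some truncating map $t$ equals $\mu_N$ in $[\Lambda,\Lambda^{(k)}_{(0)}]$, for some $N\ge1$. If $\mathcal T_k(Y)$ contains the identity, one may take $N=1$.*

*Proof.* Let $T$ be the image of the truncating maps in $[\Lambda,\Lambda^{(k)}_{(0)}]$. It is a finitely generated nilpotent group. Suppose that $e$ is truncating and induces an isomorphism on $\pi_{\le k}\otimes\mathbb Q$.

Precomposition with $e$ is an injective endomorphism of $[\Lambda,\Lambda^{(k)}_{(0)}]$ which preserves $T$. Comparing Hirsch lengths, $T\circ e$ has finite index in $T$. Hence $\mu_N\circ e=t\circ e$ for some $N\geq1$ and some $t\in T$. Injectivity gives $t=\mu_N$.

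Suppose now that $e$ induces the identity, and write $\mathrm{id}=e\cdot u$. Repeated precomposition with $u$ gives
$$\mathrm{id}=e\cdot(e\circ u)\cdots(e\circ u^{\circ(k-1)})\cdot u^{\circ k}.$$
The map $u$ vanishes on $\pi_{\le k}\otimes\mathbb Q$, so $u^*$ sends $\widetilde H^{\le k}(\Lambda;\mathbb Q)$ into the decomposables. Hence $u^{\circ k}$ is trivial in $[\Lambda,\Lambda^{(k)}_{(0)}]$. Let $t$ be the product of the other factors. ∎

We next construct a countable space which detects truncating maps. Choose
$$\theta=\sum_{j\ge1}c_j\,j!\in\widehat{\mathbb Z},\qquad c_j\ge0,$$
whose $2$-adic component is transcendental over $\mathbb Q$. Put $\theta_j=\sum_{l<j}c_l\,l!$. For $n\ge1$, let $C=\Lambda\langle n\rangle$, and let $U_n$ be the telescope of the maps
$$\Lambda\times C\to\Lambda\times C,\qquad(y,w)\mapsto(y\,w^{c_j},\,w^{j+1}),\qquad j=1,2,\dots$$
The map from the first stage to the $j$-th is $(y,w)\mapsto(y\,w^{\theta_j},w^{j!})$. We regard $\Lambda=\Lambda\times\{1\}$ as a subspace of $U_n$.

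The space $U_n$ is simple, and $\pi_*(U_n,\Lambda)=\pi_*(C)\otimes\mathbb Q$. Hence $H_*(U_n,\Lambda)$ is a $\mathbb Q$-vector space, which vanishes in degrees $\le n$. The first coordinates of the stages define a map $U_n\to\Lambda^{(n)}$. On each finite subcomplex this map lifts to $\Lambda$.

**Lemma 6.2.** *A self-map of $\Lambda$ which extends over $U_n$ is $n$-truncating.*

*Proof.* It suffices to show that, for every $z\in H^d(U_n;\mathbb Z)$, the restriction $\bar z$ of $z$ to $\Lambda$ comes rationally from $\Lambda^{(n)}$. Let $z_j$ be the restriction of $z$ to the $j$-th stage. We work in the lattice $F=H^d(\Lambda\times C;\mathbb Z)/\text{torsion}$.

On the connected Hopf algebra $H^*(C;\mathbb Z)/\text{torsion}$, the map $\mu_s^*$ is the $s$-th convolution power of the identity. In degrees $\le d$ it therefore has the form
$$\mu_s^*=\sum_{l=0}^d\binom sl\eta_l,$$
with integral endomorphisms $\eta_l$ independent of $s$. This has two consequences. First, the pullback $\Phi(s)$ of $\bar z$ along $(y,w)\mapsto y\,w^s$ is a polynomial in $s$, with coefficients in $F\otimes\mathbb Q$. Second, for any $M\geq1$ and all large $j$,
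$$(1\times\mu_{j!})^*z_j\equiv(1\times\mu_0)^*z_j=\mathrm{pr}_1^*\bar z\pmod{MF}.$$

Pulling this congruence back along $(y,w)\mapsto(y\,w^{\theta_j},w)$ gives $z_1\equiv\Phi(\theta_j)\pmod{MF}$. Therefore $\Phi(\theta)=z_1$ in $F\otimes\mathbb Q_2$. By transcendence, $\Phi$ is constant.

In particular $\Phi(1)=\Phi(0)$, that is, $\bar z$ is rationally invariant under multiplication by $C$. Multiplication and a rational section of $\Lambda\to\Lambda^{(n)}$ give an equivalence $\Lambda^{(n)}_{(0)}\times C_{(0)}\simeq\Lambda_{(0)}$. Under this equivalence, $\bar z$ comes from the first factor. ∎

*Proof of Point 1) of Theorem 2.6.* We use Proposition 4.3 for the tower (4.1). Here $S^{n+1}$ consists of the sequences of maps $g_j:K_j\to\Lambda$ which are compatible after projection to $\Lambda^{(n)}$, and $E_i$ is the image of $[X,\Lambda]$ in $G_i$.

*Sufficiency.* The use of a power map and of finite index follows Iriye [10, Section 3]. Fix $i$, and put $k=\dim K_i$. Take $t$ and $N$ from Lemma 6.1, and let $t$ be $n$-truncating.

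For $g\in S^{n+1}$, the maps $t\circ g_j$ are rationally compatible. The classes in $G_j$ with the same rationalization as $t\circ g_j$ thus form a tower of non-empty finite sets, whose limit is non-empty. So some element of $E_i$ has the same rationalization as $t\circ g_i$, and hence as $g_i^N$.

Consequently every element of $E_{i,n+1}$ has a power in $E_i\cdot\mathrm{Tors}(G_i)$. As $G_i$ is finitely generated nilpotent, $E_i$ has finite index in $E_{i,n+1}$. The groups $E_{i,m}$, $m>n$, lie between these two, so they stabilize.

*Necessity.* Let $X$ be the telescope of the countable spaces $X_r=\Lambda\times U_1\times\dots\times U_{r-1}$, $r\geq1$, along the maps
$$X_r\to X_{r+1},\qquad(y,a)\mapsto(y^{r+1},a,y).$$
The map $\Lambda=X_1\to X_r$ is
$$y\mapsto(y^{r!},y^{1!},y^{2!},\dots,y^{(r-1)!}).\tag{6.1}$$
Suppose that $\mathrm{Ph}^\infty_{\mathcal F}(X,Y)=\{*\}$. Fix $k$, and choose $i$ such that $K_i$ contains the $(k+1)$-skeleton of $X_1$.

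For each $n>k$ there is a projection $X\to U_n\to\Lambda^{(n)}$. Lifting it to $\Lambda$ on every $K_j$ gives an element $g\in S^{n+1}$, and $g_i$ induces multiplication by $n!$ on $\pi_{\le k}(X_1)$. By Proposition 4.3, $g_i\in E_i$ for $n$ large. For such an $n$ we obtain a map $\varphi:X\to\Lambda$ whose restriction to $X_1$ induces $n!\cdot\mathrm{id}$ on $\pi_{\le k}\Lambda$.

Let $\mathcal E$ be the finitely generated abelian group of graded endomorphisms of $\pi_{\le k}\Lambda$, and $\mathcal E'$ the subgroup of those induced by truncating maps. By Lemma 6.2, the restriction of $\varphi$ to $\Lambda\subset U_l\subset X_r$ is truncating, for each $l<r$. Hence (6.1) shows that
$$n!\cdot\mathrm{id}\in\mathcal E'+r!\,\mathcal E\qquad\text{for all }r.$$
Since $\mathcal E/\mathcal E'$ is finitely generated, $n!\cdot\mathrm{id}\in\mathcal E'$. ∎

For Point 2), put $R_m=\Omega P^mY$. The canonical map $\Lambda\to R_m$ induces an isomorphism on $\pi_j$ for $j<m$, and the completion $\pi_j\Lambda\to\pi_j\Lambda\otimes\widehat{\mathbb Z}$ for $j\ge m$ [5, Lemma 5.9]. In particular, for $m\geq2$, $H_*(R_m,\Lambda)$ is a $\mathbb Q$-vector space.

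**Lemma 6.3.**

*1) Every composite $\Lambda\to R_m\to\Lambda$ is truncating.*

*2) If $m>n\geq1$, every $n$-truncating map extends over $R_m$.*

*Proof.* Point 1). The obstructions to extending a map $\Lambda\to R_m$ over $U_m$ lie in the groups $H^{j+1}(U_m,\Lambda;\pi_jR_m)$. The Hom terms of these groups vanish, because $\pi_jR_m$ has no non-zero divisible subgroup. The Ext terms vanish for $j\le m$ by connectivity, and for $j>m$ because $\pi_jR_m$ is profinite. Now apply Lemma 6.2.

Point 2). Choose a rational equivalence $\kappa$ from $\Lambda$ to a finite type product $\mathbf K$ of spaces $K(\mathbb Z,j)$. The Mayer–Vietoris sequence in homotopy shows that $\Lambda$ is the homotopy pullback of $\mathbf K\to\widehat{\mathbf K}\leftarrow\widehat\Lambda$.

Let $e$ be $n$-truncating. Each component of $\kappa\circ e$ is an integral class having a non-zero multiple which comes from $\Lambda^{(n)}$, and hence from $R_m$. As $H^*(R_m,\Lambda;\mathbb Z)$ is torsion free, the component itself extends. So $\kappa\circ e$ extends over $R_m$.

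The cohomology of $(R_m,\Lambda)$ with profinite coefficients vanishes. Therefore the composite of $e$ with $\Lambda\to\widehat\Lambda$ also extends, and the two extensions agree in $\widehat{\mathbf K}$ relative to $\Lambda$. Together they extend $e$. ∎

*Proof of Point 2) of Theorem 2.6.* By Theorem 2.4, we must decide when $\Lambda$ is a retract of $\Pi=\prod_m R_m$.

Suppose that $r\circ i\simeq\mathrm{id}$, with $i:\Lambda\to\Pi$ and $r:\Pi\to\Lambda$. Let $i_m$ be the components of $i$, and $r_m$ the restrictions of $r$ to the factors. By slenderness, there is an $N$ such that the homomorphism
$$r_*:\prod_m\pi_{\le k}R_m\to(\pi_{\le k}\Lambda)/\text{torsion}$$
vanishes on the product over $m>N$. The pointwise product of the maps $r_m\circ i_m$, $m\le N$, then induces the identity on $\pi_{\le k}\Lambda\otimes\mathbb Q$. It is truncating by Lemma 6.3.

Conversely, suppose that each $\mathcal T_k(Y)$ contains the identity. By Lemma 6.1 there are truncating maps $t_k$ equal to $\mathrm{id}$ in $[\Lambda,\Lambda^{(k)}_{(0)}]$. For fixed $j$, they represent only finitely many classes in $[\Lambda,\Lambda^{(j)}]$. After passing to a subsequence, there is thus a self-map $f$ which agrees with $t_k$ in $[\Lambda,\Lambda^{(k)}]$ for every $k$.

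The map $f$ is rationally the identity, so the pointwise quotient $f^{-1}\cdot\mathrm{id}$ is rationally trivial, hence truncating. Replacing $t_k$ by $t_k\cdot f^{-1}\cdot\mathrm{id}$, we may assume that $t_k=\mathrm{id}$ in $[\Lambda,\Lambda^{(k)}]$.

Put $t_0=*$ and $d_k=t_{k-1}^{-1}\cdot t_k$. Then $d_k$ is truncating, and trivial in $[\Lambda,\Lambda^{(k-1)}]$. By Lemma 6.3 it extends over $R_{m_k}$ for some $m_k>k$. The extension is still trivial in $\Lambda^{(k-1)}$, since $\Lambda$ and $R_{m_k}$ have the same $k$-type. Let $\tilde d_k:\Pi\to\Lambda$ be its composite with the projection.

The products $\tilde d_1\cdots\tilde d_k$ define an element of $\varprojlim_k[\Pi,\Lambda^{(k)}]$, which is realized by a map $r:\Pi\to\Lambda$. The composite of $r$ with the canonical map $\Lambda\to\Pi$ agrees with $d_1\cdots d_k=t_k$ in each $[\Lambda,\Lambda^{(k)}]$. It is therefore a homotopy equivalence, and $\Lambda$ is a retract of $\Pi$. ∎

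*Proof of Corollary 2.7.* Point 1). Iriye proved that, for a simply connected finite complex $Y$, there are rational equivalences $\Omega Y\to P$ and $P\to\Omega Y$, where $P$ is a weak product of odd spheres and loop spaces of odd spheres; see [9] and [10, Section 3]. Insert between them the retraction of $P$ onto the finitely many factors having rational homotopy in degrees $\le k$. The composite is truncating, and induces an isomorphism on $\pi_{\le k}\otimes\mathbb Q$.

Point 2). For $Y=\Sigma^3\mathbb CP^2$, the ring $H_*(\Lambda;\mathbb Z)$ is the tensor algebra on primitive classes $u$ and $v$, of degrees $4$ and $6$. Modulo $2$, the dual operation $Sq^2_*$ is the derivation with $v\mapsto u$ and $u\mapsto0$. For $n=2^s$, all the coefficients $\binom{n-1}{i}$ are odd, so
$$Sq^2_*(v^n)=\sum_{i=0}^{n-1}v^iuv^{n-1-i}\equiv\mathrm{ad}(v)^{n-1}(u)\pmod 2.\tag{6.2}$$

Suppose that a truncating map $e$ induces the identity on $\pi_{\le6}\otimes\mathbb Q$. The rational primitives are the image of the Hurewicz map, and the homology is torsion free. So $e_*v=v$, and $e_*$ annihilates the primitives of large degree. By (6.2), $Sq^2_*e_*(v^n)=0$ for $s$ large.

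Restrict $e_*$ to $\mathbb Z[v]$ and compose with the Hopf algebra map sending $u$ to $0$. This gives a graded coalgebra endomorphism of $\mathbb Z[v]$ which fixes $v$, and which is therefore the identity. Hence $e_*(v^n)$ is the sum of $v^n$ and a combination of words of length greater than $n$.

Since $Sq^2_*$ preserves word length, the component of length $n$ of $Sq^2_*e_*(v^n)$ is the non-zero element (6.2). This contradiction shows that $\mathcal T_6(Y)$ does not contain the identity.

Point 3). Let a self-map $e$ of $SU$ act on $\pi_{2j+1}(SU)=\mathbb Z$ by $\lambda_j$. Modulo decomposables, $e^*$ then multiplies the exterior generator $x_{2j+1}$ by $\lambda_j$. For odd $p$ we have $\mathcal P^1x_3=\pm x_{2p+1}$ modulo decomposables, so $\lambda_1\equiv\lambda_p\pmod p$. If $e$ is truncating, then $\lambda_p=0$ for all large $p$, and hence $\lambda_1=0$. Thus $\mathcal T_3(BSU)$ contains no isomorphism. ∎
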